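\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\title{Sharp Bounds on the Hubble Parameter from the Padmanabhan Model in a BIonic System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sepehri and Khan have proposed that Padmanabhan's holographic model gives a Hubble law $H^2=H_0^2[g_1(1+Z)^3+\ldots]$ in a BIon system. They postulate the link between the degrees of freedom and the BIon, and they leave $g_1$ and the omitted terms undetermined. We derive this link from the brane stress tensor, for branes joined by any number of wormholes whose strings wind a compact dimension. In equilibrium, the difference between the surface and bulk degrees of freedom obeys an exact identity involving the mass and entropy of the BIons. It gives two-sided bounds on $H^2$, in which the coefficient of $(1+Z)^3$ lies between $2\sqrt2/3$ and $1$ times its value for free strings. The lower bound also holds for arbitrary motion of the branes, at any temperature. We construct a crystal of smooth BIon wormholes, compute its Hubble law through order $(1+Z)^4$, and show that both constants are optimal. Dissolved $D_1$ branes and compactified dimensions change the coefficient of the matter term but not its exponent.
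\end{abstract}

\noindent\textbf{Keywords:} Brane Universe, BIon, Hubble Parameter, Extra Dimensions

\section{Introduction}\label{intro}

In Padmanabhan's model, the Hubble volume grows at a rate set by the difference $N_{\rm sur}-N_{\rm bulk}$ between the numbers of degrees of freedom on its surface and in its interior \cite{pad}. A BIon consists of a brane and an antibrane joined by a wormhole that carries string charge \cite{cm,gib}, and its thermal version was constructed in \cite{hot1,hot2}. Several works combine the two ideas by postulating that $N_{\rm sur}+N_{\rm bulk}$ is fixed by the entropy of the BIon and $N_{\rm sur}-N_{\rm bulk}$ by its mass \cite{sep1,sep2}. With these postulates and an assumed relation between time and the redshift $Z$, Sepehri and Khan \cite{sk} arrive at
\begin{equation}\label{old}
H^2=H_0^2\left[g_1(1+Z)^3+\ldots\right].
\end{equation}
They also obtain factors $(1+Z)^{2n+1}$ when $n$ $D_1$ branes dissolve. Neither the coefficients nor the omitted terms are determined.

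The question is whether \eqref{old} follows from the dynamics of the branes, and how accurate it is. Free strings wound on a compact dimension are known to behave as dust \cite{gp,bw}. The strings of a BIon, however, are dissolved in a curved, possibly hot brane, and they interact nonlinearly. We keep Padmanabhan's law, drop the additional postulates, and treat these interactions exactly within the worldvolume theory. Our main result is that, for $Z\ge0$,
\begin{equation}\label{main}
\frac{2\sqrt2}{3}\,\Omega_s\left[(1+Z)^3-1\right]\;\le\;\frac{H^2}{H_0^2}-1\;\le\;\Omega_s\left[(1+Z)^3-1\right]+\Omega_T\left[(1+Z)^4-1\right].
\end{equation}
Here $\Omega_s$ is the present density parameter that the winding strings would have if they were free, and $\Omega_T$ is an explicit thermal term that vanishes at zero temperature. The lower bound holds for any shape, motion and temperature of the branes. The upper bound holds while the branes are in equilibrium, have area at least equal to the volume of space, and have a string chemical potential between one half and one times the string mass. Both constants multiplying $\Omega_s$ are optimal.

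The closest earlier work on many BIons is that of Gibbons \cite{gib}. He obtained charged wormholes by boosting minimal hypersurfaces, applied the virial theorem to BIons, and interpreted a solution of Hoppe as a rock-salt crystal of singular Born--Infeld charges. We use all three ideas. The local thermodynamics comes from \cite{hot1,ehno}, and our smooth crystal is built by the standard gluing method for minimal hypersurfaces, as used in \cite{pac,kp}. Other periodic minimal hypersurfaces were constructed in \cite{ch}. To our knowledge, the inequality \eqref{point}, the thermal identity \eqref{identity} and the Hubble laws that follow from them are new.

The rest of the paper is arranged in this way:
\begin{itemize}
\item In Sec.~\ref{sec2} we prove \eqref{main} and compute the Hubble parameter of a BIon crystal.
\item In Sec.~\ref{sec3} we include dissolved $D_1$ branes, higher-dimensional branes and compactification.
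\item In Sec.~\ref{concl} we summarize the results and their limits. The Appendix proves that the crystal exists.
\end{itemize}

\section{The Hubble Parameter in a System of Many BIons}\label{sec2}

We place a stack of $N$ $D_3$ branes in the spacetime
\begin{equation}
ds^2=-dt^2+a^2(t)\,d\mathbf x^2+dz^2,\qquad z\sim z+L,
\end{equation}
with $L$ fixed and $1+Z=a_0/a$. The other five directions are spectators. The configuration is periodic in $\mathbf x$, with a cell of physical volume $V\propto a^3$. At each time the branes form a closed connected hypersurface $\Sigma$ in the product of the cell and the circle. The brane and the antibrane are two sheets of $\Sigma$, and the wormholes are its throats. As in \cite{hot1}, we use the leading-order worldvolume theory and neglect closed-string forces between different parts of $\Sigma$.

Let $\mathcal T=NT_{D_3}$, and let $D$ be the tension of the dissolved strings per unit transverse area. The local charge is $Q=(\mathcal T^2+D^2)^{1/2}$. The temperature $T$, entropy density $s$ and free energy density $f$ are given by \cite{hot1,ehno}
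\begin{equation}\label{eos}
Ts=Q\,\frac{1-\Phi^2}{\Phi}=\frac{\pi^2Q^2T^4}{2T_{D_3}^2\Phi^2},\qquad
f=\frac{Ts}{4}+\Phi Q,\qquad \left(\frac{\partial f}{\partial Q}\right)_T=\Phi ,
\end{equation}
where $0<\Phi\le1$ is the hyperbolic tangent of the charge parameter of the black brane. The value $\Phi=1$ gives the Dirac--Born--Infeld theory at zero temperature.

Choose an orthonormal frame $(u,v,e_1,e_2,e_3)$, where $u$ is the fluid velocity, $v$ points along the strings, and $e_1$ is normal to the worldvolume. The stress tensor and the string current are \cite{hot1,ehno}
\begin{equation}\label{stress}
\left\{
\begin{aligned}
\Theta^{AB}&=Ts\,u^Au^B-f\left(\eta^{AB}-e_1^Ae_1^B\right)+\frac{\Phi D^2}{Q}\left(e_2^Ae_2^B+e_3^Ae_3^B\right),\\
J^{AB}&=D\left(u^Av^B-v^Au^B\right).
\end{aligned}
\right.
\end{equation}
All components refer to the orthonormal frame of comoving observers, and both tensors are supported on the worldvolume. We define
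\begin{equation}
\rho=\rho_{\rm vac}+\frac1V\int\Theta^{tt},\qquad
P=-\rho_{\rm vac}+\frac1{3V}\int\sum_{i=1}^3\Theta^{ii},\qquad M=\int J^{tz},
\end{equation}
where the integrals run over the cell and the circle, and $\rho_{\rm vac}$ is a constant. The quantity $M>0$ is conserved. It equals $L$ times the net string tension winding the circle, so it is the mass that these strings would have if they were free. We assume that the averaged stress is isotropic and carries no momentum, as it does for cubic symmetry.

Padmanabhan's law \cite{pad} reads
\begin{equation}\label{law}
\frac{dV_H}{dt}=G\left(N_{\rm sur}-N_{\rm bulk}\right),\qquad
N_{\rm sur}=\frac{4\pi}{GH^2},\qquad N_{\rm bulk}=-\frac{2(\rho+3P)V_H}{T_H},
\end{equation}
with $G=L_p^2$, $V_H=4\pi/3H^3$ and $T_H=H/2\pi$. Together with $\dot\rho=-3H(\rho+P)$, it integrates to $H^2=8\pi G\rho/3+{\rm const}/a^2$. The constant is the spatial curvature, which we set to zero. During expansion we therefore have
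\begin{equation}\label{bridge}
N_{\rm sur}-N_{\rm bulk}=\frac{6V_H}{T_H}(\rho+P),\qquad \frac{dH^2}{d\ln(1+Z)}=8\pi G(\rho+P).
\end{equation}
It remains to determine $\rho+P$.

\paragraph{Branes in arbitrary motion.}
We show that at every point of the worldvolume
\begin{equation}\label{point}
\Theta^{tt}+\frac13\sum_i\Theta^{ii}\;\ge\;\frac{2\sqrt2}{3\Phi}\,\left|J^{tz}\right| .
\end{equation}
For a vector $X$, put $W(X)=(X^t)^2+\frac13\sum_i(X^i)^2\ge0$. This quadratic form is traceless with respect to $\eta$, so $W(u)=W(v)+\sum_jW(e_j)$. Set
\[
\zeta=D/Q\le1,\qquad A=3W(e_1),\qquad B=3W(e_2)+3W(e_3).
\]
Then $3W(u)\ge A+\zeta^2B$. Equation \eqref{eos} gives $f\ge\Phi Q$ and $Ts+\Phi Q=Q/\Phi$. Hence
\begin{equation}\label{step1}
3\Theta^{tt}+\sum_i\Theta^{ii}=3Ts\,W(u)+fA+\Phi Q\zeta^2B\;\ge\;\frac Q\Phi\left(A+\zeta^2B\right)\;\ge\;\frac{2D}{\Phi}\sqrt{AB}.
\end{equation}

To bound $AB$, write $\xi_j=e_j^t$ and $y_j=e_j^z$. The projections of $e_1,e_2,e_3$ onto the three large dimensions have the Gram matrix $\Gamma=1+\xi\xi^{\sf T}-yy^{\sf T}\ge0$, and $3W(e_j)=\Gamma_{jj}+3\xi_j^2$. Completeness of the frame gives
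\[
1+|\xi|^2=(u^t)^2-(v^t)^2,\qquad 1-|y|^2=(v^z)^2-(u^z)^2,\qquad \xi\cdot y=u^tu^z-v^tv^z .
\]
It follows that
\begin{equation}\label{det}
\det\Gamma=(1+|\xi|^2)(1-|y|^2)+(\xi\cdot y)^2=\left(u^tv^z-v^tu^z\right)^2 .
\end{equation}
Let $\Gamma'$, $\xi'$ and $y'$ be the parts with indices $2,3$. Testing $\Gamma'$ on vectors orthogonal to $\xi'$ and to $y'$ shows that its eigenvalues obey $0\le\lambda_1\le1\le\lambda_2\le1+|\xi'|^2$. Therefore
\begin{equation}\label{step2}
B=\lambda_1+\lambda_2+3|\xi'|^2\ge\lambda_1+2\lambda_2-1=2\lambda_1\lambda_2+(1-\lambda_1)(2\lambda_2-1)\ge2\det\Gamma' .
\end{equation}
We also have $A\ge\Gamma_{11}$, and $\det\Gamma\le\Gamma_{11}\det\Gamma'$ because $\Gamma\ge0$. Thus $AB\ge2\det\Gamma$, and \eqref{step1} and \eqref{det} give \eqref{point}.

Integrating \eqref{point} over the cell gives $\rho+P\ge\frac{2\sqrt2}{3}M/V$. We insert this in \eqref{bridge} and define
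\begin{equation}
\Omega_s=\frac{8\pi GM}{3H_0^2V_0},
\end{equation}
where $V_0$ is the present cell volume. The result is the lower bound in \eqref{main}. No equilibrium has been assumed, so the bound also covers oscillating and collapsing wormholes for as long as the worldvolume theory applies.

\paragraph{Branes in equilibrium.}
Now suppose that the expansion is slow compared with the time scales of the cell. The branes then pass through static equilibria at constant $M$ and constant total entropy $S$. By an equilibrium we mean a stationary point of $F=\int_\Sigma f$ at fixed uniform $T$ and fixed $M$. The variables are the shape of $\Sigma$ and the divergence-free tangent field $\mathbf D=Dv$, and $M=\int_\Sigma\mathbf D\cdot\nabla z$.

The electric field is $\mathbf E=\partial f/\partial\mathbf D=\Phi\mathbf D/Q$. Varying $\mathbf D$ with a Lagrange multiplier $\mu$ shows that $\mathbf E-\mu\nabla z$ is orthogonal to all divergence-free fields, so it is the gradient of a single-valued function $\psi$. Varying $\Sigma$ in the $z$ direction gives the balance of forces. With $h_{ab}$ the metric of $\Sigma$, these conditions are
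\begin{equation}\label{equil}
\left\{
\begin{aligned}
&\mathbf E=\mu\nabla z+\nabla\psi,\\
&\nabla_a\left(\tau^{ab}\partial_bz\right)=0,\qquad \tau^{ab}=fh^{ab}-\frac\Phi Q\left(D^2h^{ab}-D^aD^b\right).
\end{aligned}
\right.
\end{equation}
Here $\tau^{ab}=-\Theta^{ab}$ is the tension, and $\mu=\partial F/\partial M$ is the chemical potential of a winding string in units of its free mass.

We integrate the first line of \eqref{equil} against the two divergence-free fields $D^a$ and $\tau^{ab}\partial_bz$. The function $\psi$ drops out. Using $\tau^{ab}E_b=(\Phi f/Q)D^a$, we obtain
\begin{equation}\label{two}
\int_\Sigma\mathbf D\cdot\mathbf E=\mu M,\qquad
\mu\int_\Sigma\tau^{zz}=\int_\Sigma\frac{\Phi f}{Q}\,\mathbf D\cdot\nabla z ,
\end{equation}
where $\tau^{zz}=\tau^{ab}\partial_az\,\partial_bz$. The first relation shows that $\mu>0$. By \eqref{eos}, $\Phi f/Q=1-\frac34(1-\Phi^2)$. The second relation thus becomes
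\begin{equation}\label{theta}
\mu\int_\Sigma\tau^{zz}=M-\frac34\,\theta\,TS,\qquad \theta\,TS\equiv\int_\Sigma(1-\Phi^2)\,\mathbf D\cdot\nabla z .
\end{equation}
Since $(1-\Phi^2)D\le(1-\Phi^2)Q=\Phi Ts$, we have $|\theta|\le1$.

The energy density is $f+Ts$, and the trace of the tension is $3f-2\mathbf D\cdot\mathbf E$. Hence
\begin{equation}\label{trace}
V(\rho+P)=\int_\Sigma\left[f+Ts-\tfrac13\left(\tau^a{}_a-\tau^{zz}\right)\right]=TS+\frac13\int_\Sigma\left(2\,\mathbf D\cdot\mathbf E+\tau^{zz}\right).
\end{equation}
Combining \eqref{two}--\eqref{trace} gives the exact identity
\begin{equation}\label{identity}
V(\rho+P)=g(\mu)\,M+\left(1-\frac{\theta}{4\mu}\right)TS,\qquad g(\mu)=\frac{1+2\mu^2}{3\mu}.
\end{equation}
By \eqref{bridge}, the same identity reads
\begin{equation}\label{dof}
N_{\rm sur}-N_{\rm bulk}=\frac{6}{T_H}\left[g(\mu)\,M_H+\left(1-\frac{\theta}{4\mu}\right)TS_H\right],
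\end{equation}
where $M_H$ and $S_H$ are the string mass and the brane entropy in a Hubble volume. Equation \eqref{dof} replaces the postulates of \cite{sep1,sep2,sk}. The number, positions and shapes of the wormholes enter it only through $\mu$ and the bounded number $\theta$.

The function $g$ equals $1$ at $\mu=\frac12$ and at $\mu=1$, and between them it has the minimum $2\sqrt2/3$ at $\mu=1/\sqrt2$. Suppose that $\frac12\le\mu\le1$ and that the area of $\Sigma$ is at least $V$. Then \eqref{identity} gives $V(\rho+P)\le M+\frac32TS$. Equation \eqref{eos} gives $s\ge\frac{\pi^2}{2}N^2T^3$, so conservation of $S$ implies
\begin{equation}
T\le T_*(1+Z),\qquad T_*=\left(\frac{2S}{\pi^2N^2V_0}\right)^{1/3}.
\end{equation}
Integrating \eqref{bridge} now gives the upper bound in \eqref{main}, with
\begin{equation}
\Omega_T=\frac{3\pi G\,T_*S}{H_0^2V_0}.
\end{equation}
At zero temperature, the two bounds fix $H^2-H_0^2$ to within $6\%$ at every redshift at which these conditions have held. The wormholes need not be dilute.

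\paragraph{A crystal of BIons.}
We now show that the conditions can be met and that the constants are optimal. At $T=0$ we have $\tau^{ab}E_b=D^a$, so \eqref{equil} implies $\nabla_a(\tau^{ab}\partial_b\psi)=0$. The tension is positive definite, and therefore $\psi$ is constant. It follows that
\begin{equation}\label{area}
\mathbf D=\mu Q\nabla z,\qquad F-\mu M=\mathcal T\int_\Sigma\sqrt{1-\mu^2|\nabla z|^2}.
\end{equation}
For $\mu<1$, the last integral is the area of $\Sigma$ in the metric $a^2d\mathbf x^2+(1-\mu^2)dz^2$. Conversely, any minimal hypersurface of this flat metric gives an equilibrium, by the boost of \cite{gib}. We therefore need minimal hypersurfaces whose vertical period is $L\sqrt{1-\mu^2}$.

In the Appendix we construct a family of them, labelled by a small number $\varepsilon$. Each has two sheets at opposite points of the circle. They are joined by throats at the sites of a cubic lattice of spacing $d$, which go up at the even sites and down at the odd sites. A cell has volume $V=2d^3$ and contains one throat of each kind. With $\sigma=\varepsilon d$, the period and the area $c$ of a waist are
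\begin{equation}\label{geom}
L\sqrt{1-\mu^2}=4\sigma\,(I-\alpha\varepsilon),\qquad c=4\pi\sigma^2\left[1+O(\varepsilon^2)\right].
\end{equation}
Here $I=\int_1^\infty dx/\sqrt{x^4-1}$, and $\alpha=1.7475\ldots$ is the Madelung constant of rock salt.

Let $\kappa$ be the string tension through each throat, so that $M=\kappa L$. At a waist $|\nabla z|=1$, and \eqref{area} gives $\kappa=\mathcal Tc\,\mu/\sqrt{1-\mu^2}$. Eliminating $\sigma$, we find
\begin{equation}\label{mu}
2\mu\sqrt{1-\mu^2}=\lambda\left[1-\frac{2\alpha\varepsilon}{I}+O(\varepsilon^2)\right],\qquad \lambda=\frac{8I^2\kappa}{\pi\mathcal TL^2}.
\end{equation}
Fix $0<\lambda<1$ and take the root $\mu>1/\sqrt2$, which is the thin-throat branch of \cite{cm,hot1}. As $\varepsilon\to0$, $\mu$ and $\sigma$ tend to
\begin{equation}
\mu_\infty=\left(\frac{1+\sqrt{1-\lambda^2}}{2}\right)^{1/2},\qquad \sigma_\infty=\frac{L\sqrt{1-\mu_\infty^2}}{4I},
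\end{equation}
and their $\varepsilon$ derivatives stay bounded. Hence $d=\sigma/\varepsilon$ increases monotonically to infinity, and the family describes an expanding universe with $d=d_0/(1+Z)$. Its area tends to $2V$, so all the conditions of the upper bound hold.

Equation \eqref{mu} and $g'=(2\mu^2-1)/3\mu^2$ give
\begin{equation}
\mu-\mu_\infty=\frac{2\alpha\varepsilon}{I}\,\frac{\mu_\infty(1-\mu_\infty^2)}{2\mu_\infty^2-1}+O(\varepsilon^2),\qquad
g(\mu)=g(\mu_\infty)+\frac{2\alpha\varepsilon}{I}\,\frac{1-\mu_\infty^2}{3\mu_\infty}+O(\varepsilon^2).
\end{equation}
We substitute this in \eqref{identity} and use $\kappa L(1-\mu_\infty^2)/\mu_\infty=16\pi I\mathcal T\sigma_\infty^3$. By \eqref{area}, $\rho\to\rho_{\rm vac}+2\mathcal T$ as $d\to\infty$. Integrating \eqref{bridge} from this limit gives
\begin{equation}\label{crystal}
H^2=\frac{8\pi G}{3}\left[\rho_{\rm vac}+2\mathcal T+g(\mu_\infty)\frac{\kappa L}{2d_0^3}(1+Z)^3+4\pi\alpha\mathcal T\frac{\sigma_\infty^4}{d_0^4}(1+Z)^4+O\!\left(\mathcal T\frac{\sigma_\infty^5}{d^5}\right)\right],
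\end{equation}
where the constant in the remainder depends only on $\lambda$.

Equation \eqref{crystal} has the form \eqref{old}, now with $g_1=g(\mu_\infty)\Omega_s$. The tension of the two sheets acts as a cosmological constant, and the throats act as dust. Their interaction acts as radiation, even at zero temperature. As $\lambda$ runs from $0$ to $1$, $g(\mu_\infty)$ takes every value between $1$ and $2\sqrt2/3$. Taking $d_0$ large at fixed $Z$ then shows that neither constant in \eqref{main} can be improved.

\section{The Effect of Dissolved $D_1$ Branes, Additional Dimensions and Compactification on the Hubble Parameter}\label{sec3}

Suppose first that each throat carries $k$ fundamental strings and $n$ $D_1$ branes, with vanishing axion. An electric-magnetic duality rotation maps this system to the one above and leaves the stress tensor unchanged \cite{gr,gib}. All the results of Sec.~\ref{sec2} therefore hold with
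\begin{equation}\label{kn}
\kappa=T_{F_1}\sqrt{k^2+n^2/g_s^2},
\end{equation}
where $g_s$ is the string coupling. The number $n$ enters the Hubble law only through $\kappa$. In particular, the upper bound in \eqref{main} leaves no room, under its conditions, for growth as $(1+Z)^{2n+1}$ with $n\ge2$. The hierarchy proposed in \cite{sk} does not arise from the worldvolume dynamics in this regime.

We can also bound the energy released when the strings dissolve. If the universe expands without limit and $\rho\to\rho_\infty$, then \eqref{point} gives
\begin{equation}
\rho-\rho_\infty=3\int_a^\infty(\rho+P)\,\frac{da'}{a'}\;\ge\;\frac{2\sqrt2}{3}\,\frac MV .
\end{equation}
Relative to the late-time vacuum, at most the fraction $1-2\sqrt2/3\approx5.7\%$ of the string mass is released. The crystal approaches this fraction as $\lambda\to1$.

Next, consider $D_p$ branes with dissolved fundamental strings, for $3\le p\le6$. Let $p-3$ of their directions lie on a fixed torus. With $m=7-p$ and $\mathcal T=NT_{D_p}$, the local relations are \cite{ehno}
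\begin{equation}
Ts=Q\,\frac{1-\Phi^2}{\Phi},\qquad f=\frac{Ts}{m}+\Phi Q,\qquad \left(\frac{\partial f}{\partial Q}\right)_T=\Phi .
\end{equation}
The last term of the stress tensor \eqref{stress} now contains $e_2,\ldots,e_p$. We keep $V$ for the volume in the three large dimensions, and write $\bar P$ for the pressure averaged over all $p$ directions.

In the proof of \eqref{point}, replace $3$ by $p$ in $W$, $A$ and $B$, and let $B$ run over $e_2,\ldots,e_p$. Equations \eqref{step1} and \eqref{det} keep their form. The block $\Gamma'$ has the eigenvalues $\lambda_1,\lambda_2$ as before, together with $p-3$ eigenvalues equal to $1$. Equation \eqref{step2} becomes
\begin{equation}
B=\lambda_1+\lambda_2+p-3+p|\xi'|^2\ge\lambda_1+(p-1)\lambda_2-1\ge(p-1)\lambda_1\lambda_2 .
\end{equation}
In the proof of \eqref{identity}, the trace of the tension becomes $pf-(p-1)\mathbf D\cdot\mathbf E$, and the factor $\frac34$ in \eqref{theta} becomes $1-1/m$. We obtain
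\begin{equation}\label{genp}
\left\{
\begin{aligned}
V(\rho+\bar P)&\ge\frac{2\sqrt{p-1}}{p}\,M&&\text{for arbitrary motion},\\
V(\rho+\bar P)&=\frac{1+(p-1)\mu^2}{p\mu}\,M+\left[1-\frac{(6-p)\,\theta}{p(7-p)\mu}\right]TS&&\text{in equilibrium},
\end{aligned}
\right.
\end{equation}
with $|\theta|\le1$. These relations control the Hubble parameter directly when the pressure is the same in all $p$ directions.

Compactification can make the pressures unequal. At zero temperature we can treat this case exactly. Let $\nu$ be the unit normal of $\Sigma$, and let $w$ be one of the $p$ directions. The relation $\mathbf D=\mu Q\nabla z$ still holds, and it gives $D^2=\mu^2Q^2(1-\nu_z^2)$ and $D_w=-\mu Q\nu_z\nu_w$. Inserting these in \eqref{equil}, we find
\begin{equation}
Q-\tau^{ww}=\mu^2Q|\nabla z|^2+(1-\mu^2)\,Q\nu_w^2,\qquad \sum_w\int_\Sigma Q\nu_w^2=\int_\Sigma Q|\nabla z|^2=\frac M\mu .
\end{equation}
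Let $\chi\in[0,1]$ be the fraction of this sum that comes from the three large dimensions. Averaging over those three gives
\begin{equation}\label{compact}
V(\rho+P)=\left[\mu+\chi\,\frac{1-\mu^2}{3\mu}\right]M .
\end{equation}
The value $\chi=3/p$ reproduces \eqref{genp}, and $\chi=1$ reproduces \eqref{identity}. If $\frac12\le\mu_*\le\mu\le1$ throughout the evolution, the bracket lies between $\mu_*$ and $1$. Equation \eqref{bridge} then gives
\begin{equation}
\mu_*\,\Omega_s\left[(1+Z)^3-1\right]\le\frac{H^2}{H_0^2}-1\le\Omega_s\left[(1+Z)^3-1\right].
\end{equation}
This holds for any number and any sizes of the compact brane directions. Compactification changes the coefficient of the matter term by a bounded factor and leaves its exponent equal to $3$.

\section{Conclusion}\label{concl}

We have derived the relation between Padmanabhan's degrees of freedom and the mass and entropy of a BIon system, for any number and shape of wormholes. It turns the leading-order form \eqref{old} into the two-sided bound \eqref{main}, whose constants $2\sqrt2/3$ and $1$ are optimal. The lower bound survives arbitrary motion and heating of the branes. For a crystal of smooth wormholes, the vacuum, matter and radiation terms of the Hubble law are given in \eqref{crystal} in terms of the brane parameters.

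These statements hold within a definite model. Gravity enters through Padmanabhan's law applied to the averaged stress, the compact dimensions are held fixed, and the throats must be wider than the thickness of the branes. The range of $\mu$ in the upper bound is a hypothesis, which we have verified for the dilute crystal. We make no claim that the crystal is stable. Its sheets are balanced by symmetry, and we expect their relative displacement to be an unstable mode. Such an instability would not affect the lower bound.

\appendix
\section{Existence of the Crystal}

We work in the rescaled Euclidean metric, set $d=1$, and write $r=|\mathbf x|$ in the cube $K=[-\frac12,\frac12]^3$. We prove \eqref{geom} for all small $\varepsilon$.

\paragraph{Approximate solution.}
Let $\mathcal G$ solve $-\Delta\mathcal G=4\pi\delta$ in $K$ and vanish on $\partial K$. Its odd reflections in the faces give the potential of a rock-salt lattice. Cubic symmetry excludes harmonics of degree $1$, $2$ and $3$, so $\mathcal G=1/r-\alpha+O(r^4)$.

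Put $h=2(I\varepsilon-\alpha\varepsilon^2)$. The lower half of the catenoid with waist radius $\varepsilon$ at height $h/2$ is
\[
z=\frac h2-\int_\varepsilon^r\frac{\varepsilon^2\,dr'}{\sqrt{r'^4-\varepsilon^4}}=\varepsilon^2\left(\frac1r-\alpha\right)+O(\varepsilon^6r^{-5}).
\]
We join it to the graph $z=\varepsilon^2\mathcal G$ by a smooth radial cutoff on $r_1\le r\le2r_1$, where $r_1=\varepsilon^{4/9}$. There the two graphs differ by $O(\varepsilon^6r^{-5}+\varepsilon^2r^4)=O(\varepsilon^6r^{-5})$, with the corresponding bounds on derivatives.

We reflect this surface in $z=h/2$, and extend it by half-turns about the planes $\{x_i=\pm\frac12,\ z=0\}$ and their images. The result is a smooth embedded periodic hypersurface with vertical period $2h$. Its mean curvature $\mathcal H$ vanishes for $r\le r_1$. For $r\ge r_1$ it is $O(\varepsilon^6r^{-7})$, because $\mathcal G$ is harmonic and the remaining terms in the mean curvature of a graph are at least cubic.

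We consider normal displacements $w$ that respect these symmetries and the symmetries of the cube. They vanish on the faces of $K$. Let $\|w\|$ be the supremum of $r^{1/2}$ times the local $C^{2,1/2}$ norm, computed after rescaling balls of radius comparable to $r$ to unit size. Define $\|\cdot\|'$ in the same way with $r^{5/2}$ and $C^{0,1/2}$. Then
\[
\|\mathcal H\|'\le C\varepsilon^6r_1^{-9/2}=C\varepsilon^4 .
\]

\paragraph{Linear estimate.}
The Jacobi operator $\mathcal L$ obeys $\|w\|\le C\|\mathcal Lw\|'$, with $C$ independent of small $\varepsilon$. Otherwise, by the Schauder estimates, there is a sequence with $\varepsilon\to0$, $\sup r^{1/2}|w|=1$ and $\|\mathcal Lw\|'\to0$. Rescale by the radius $\hat r$ at which the supremum is attained. A subsequence converges to a nonzero solution with $|w|\le r^{-1/2}$, in one of three cases.
\begin{itemize}
\item If $\hat r/\varepsilon$ stays bounded, the limit is a symmetric Jacobi field on the catenoid. Expand it in spherical harmonics of degree $l$. The mirror-even $l=0$ solution is the dilation field, which tends to a nonzero constant and is excluded. Odd $l$ are excluded by $\mathbf x\to-\mathbf x$. Horizontal translations give the positive solution $r^{-2}$ of the $l=1$ radial equation. A bounded solution with $l\ge2$ decays as $r^{-l-1}$, so its ratio to $r^{-2}$ tends to zero at both ends. This ratio obeys an equation with a strictly negative zeroth-order coefficient, and it vanishes by the maximum principle.
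\item If $\varepsilon\ll\hat r\ll1$, the limit is harmonic on $\mathbb R^3\setminus\{0\}$. Its singularity is removable and it decays, so it vanishes.
\item If $\hat r$ stays away from zero, the limit is harmonic on $K\setminus\{0\}$. Its singularity is removable and it is zero on $\partial K$, so it vanishes.
\end{itemize}
Each case is a contradiction. Since $\mathcal L$ is self-adjoint and elliptic on the closed quotient, it is invertible on symmetric displacements, with a uniformly bounded inverse.

\paragraph{Exact solution.}
The displaced hypersurface has mean curvature $\mathcal H+\mathcal Lw+\mathcal N(w)$. The second fundamental form is $O(1/r)$ and $r\ge\varepsilon$. Scaling therefore gives, for $\|w\|,\|\tilde w\|\ll\varepsilon^{3/2}$,
\[
\|\mathcal N(w)-\mathcal N(\tilde w)\|'\le C\varepsilon^{-3/2}\left(\|w\|+\|\tilde w\|\right)\|w-\tilde w\| .
\]
Thus $w\mapsto-\mathcal L^{-1}(\mathcal H+\mathcal N(w))$ is a contraction on a ball $\|w\|\le C'\varepsilon^4$. Its fixed point is a smooth embedded minimal hypersurface with period $2h$, whose area per cell tends to $2V$. The height $z$ is harmonic on it, and it meets the mirror plane orthogonally. The waist area therefore equals the flux of $\nabla z$ through $r=\frac14$ on one sheet. There the sheet is the graph of $\varepsilon^2\mathcal G+O(\varepsilon^4)$, so $c=4\pi\varepsilon^2+O(\varepsilon^4)$. Restoring $d$ gives \eqref{geom}.

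Finally, identify the approximate solutions for nearby $\varepsilon$ by maps that dilate $\mathbf x$ near the throats and fix $\mathbf x$ for $r\ge\frac15$. The operator $\varepsilon\partial_\varepsilon$ then preserves the bounds on $\mathcal H$, $\mathcal N$ and the coefficients of $\mathcal L$, since these are built from powers of $\varepsilon$ and $r$ and from cutoffs in $r/r_1$. By the implicit function theorem, $w$ depends smoothly on $\varepsilon$. Differentiating its equation gives $\|\varepsilon\partial_\varepsilon w\|\le C\varepsilon^4$. The remainder in \eqref{geom} may therefore be differentiated, as was used after \eqref{mu}.

\section*{Declarations}
\begin{itemize}
\item Data and code availability: no data or code were used.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{pad} T. Padmanabhan, Emergence and expansion of cosmic space as due to the quest for holographic equipartition, arXiv:1206.4916.
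\bibitem{cm} C. G. Callan and J. M. Maldacena, Brane dynamics from the Born--Infeld action, Nucl. Phys. B 513 (1998) 198, arXiv:hep-th/9708147.
\bibitem{gib} G. W. Gibbons, Born--Infeld particles and Dirichlet $p$-branes, Nucl. Phys. B 514 (1998) 603, arXiv:hep-th/9709027.
\bibitem{hot1} G. Grignani, T. Harmark, A. Marini, N. A. Obers and M. Orselli, Heating up the BIon, arXiv:1012.1494.
\bibitem{hot2} G. Grignani, T. Harmark, A. Marini, N. A. Obers and M. Orselli, Thermodynamics of the hot BIon, arXiv:1101.1297.
\bibitem{sep1} A. Sepehri et al., Emergence and expansion of cosmic space in BIonic system, arXiv:1501.00428.
\bibitem{sep2} A. Sepehri et al., Holographic cosmology from BIonic solutions, arXiv:1502.05218.
\bibitem{sk} A. Sepehri and M. A.-Z. Khan, Constructing the Padmanabhan holographic model in a BIonic system, arXiv:2512.21522.
\bibitem{gp} S. S. Gubser and P. J. E. Peebles, Structure formation in a string-inspired modification of the cold dark matter model, Phys. Rev. D 70 (2004) 123510.
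\bibitem{bw} T. Battefeld and S. Watson, String gas cosmology, arXiv:hep-th/0510022.
\bibitem{ehno} R. Emparan, T. Harmark, V. Niarchos and N. A. Obers, Blackfolds in supergravity and string theory, arXiv:1106.4428.
\bibitem{pac} F. Pacard, Higher dimensional Scherk's hypersurfaces, arXiv:math/0109131.
\bibitem{kp} S. Kaabachi and F. Pacard, Riemann minimal surfaces in higher dimensions, arXiv:math/0603662.
\bibitem{ch} J. Choe and J. Hoppe, Higher dimensional Schwarz's surfaces and Scherk's surfaces, arXiv:1607.07153.
\bibitem{gr} G. W. Gibbons and D. A. Rasheed, $SL(2,\mathbb R)$ invariance of non-linear electrodynamics coupled to an axion and a dilaton, Phys. Lett. B 365 (1996) 46.
\end{thebibliography}

\end{document}
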